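# Gravitational Memory and the Limits of Luminosity

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In 1983 Thorne suggested that no source can be much more luminous than $c^5/G\approx 3.6\times10^{52}$ W [1]. Eight years later Christodoulou found that the energy carried by gravitational waves displaces distant test masses permanently [2]. This article shows that the second phenomenon enforces a precise version of the first, with optimal constants.

Our starting point is the survey of Bieri, Garfinkle, and Yunes [3]. Its central results on radiation are two identities. The Bondi formula expresses the loss of mass through the radiated energy, and the memory formula expresses the permanent displacement through the angular distribution of that energy. We strengthen these identities by proving that they restrict which distributions can occur.

Consider a source that is at rest before and after it radiates an energy $E$ in a time $T$. Let $\mathcal D$ be the largest difference between the fraction of the energy that passes through a spherical cap and the fraction of the sky that the cap covers. We prove that

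$$\frac ET\le\frac{1}{9\,\mathcal D^4}\,\frac{c^5}{G},$$

and that $1/9$ cannot be lowered. The inequality holds in the full nonlinear theory. It assumes no symmetry, no smallness, and nothing about horizons, and it allows any matter with nonnegative energy flux at infinity. We also find the largest energy that a narrow jet can carry, and we show that the memory is at most a constant times $\sqrt{ET}$. We know of no earlier theorem bounding luminosity by anisotropy.

Section 2 describes a burst as seen from null infinity. Section 3 reviews earlier work and proves the bounds. Section 4 constructs vacuum spacetimes that approach them. The last section discusses what they mean for jets and for the formation of black holes. From now on $G=c=1$.

## 2 Bursts at Null Infinity

### 2.1 Mass Loss and Memory

Fix a Bondi frame at future null infinity $\mathcal I^+$, with retarded time $u$. Let $\nabla$ be the connection of the unit sphere. For a function $f$ on $S^2$ and a cap $\mathcal C$, write

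$$f[\mathcal C]=\frac1{4\pi}\int_{\mathcal C}f\,d\omega,\qquad \langle f\rangle=f[S^2].$$

The gravitational radiation is described by the news $N_{AB}$, a symmetric trace-free tensor on $S^2$. The Bondi mass is $\langle m\rangle$, where $m$ is the mass aspect. The Einstein equations give [4; 5, Eq. (2.11a)]

$$\partial_um=\tfrac14\nabla^A\nabla^BN_{AB}-\tfrac18|N|^2-4\pi\hat T_{uu}.\tag{1}$$

Here $|N|^2=N_{AB}N^{AB}$, and $\hat T_{uu}=\lim r^2T_{uu}\ge0$ is the flux of matter.

**Definition 1.** A *burst* is a solution of (1) with $N\not\equiv0$ on an interval of retarded time, normally all of $\mathbb R$, with the following properties. The fields are continuous, the mass aspect has uniform limits $m^-$ and $m^+$ at the initial and final ends, and the integrals $\int|N|\,du$ and

$$F=\int\left(\tfrac18|N|^2+4\pi\hat T_{uu}\right)du$$

converge uniformly on $S^2$. The *radiated energy* is $E=\langle F\rangle$, and the *memory* is $\Delta_{AB}=\int N_{AB}\,du$.

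The energy radiated through a cap is $F[\mathcal C]$. Test masses at distance $r$ with separation $d^B$ are displaced by $\Delta^A{}_Bd^B/2r$. Put

$$k=m^--m^+,\qquad K=\max_{S^2}k.$$

Integrating (1) in $u$ gives, in the sense of distributions,

$$\nabla^A\nabla^B\Delta_{AB}=4(F-k).\tag{2}$$

The average of (2) is the mass-loss formula $\langle k\rangle=E$. The rest is the memory formula. In the language of Bieri and Garfinkle [6], $F$ sources the null memory and $k$ the ordinary memory.

We call a burst *central* if $k$ is constant, so that $k=K=E$. A stationary system at rest has constant mass aspect [5, Eq. (2.22)], so every transition between two such systems is central. Equation (2) also holds with constant $k$ in the spacetimes of Christodoulou and Klainerman [2; 7, Ch. 17].

Recoil changes $K/E$ only by a bounded factor. Suppose a mass $M$ at rest leaves a remnant of mass $M_f$ and rapidity $\eta$. Its mass aspect is $m^+=M_f(\cosh\eta-\sinh\eta\cos\theta)^{-3}$, so

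$$E=M-M_f\cosh\eta,\qquad K=M-M_fe^{-3\eta}.$$

The radiated momentum $M_f\sinh\eta$ is at most $E$. Since $e^{\eta}+e^{-3\eta}\ge2e^{-\eta}$, we get $K\le E+3M_f\sinh\eta\le4E$.

### 2.2 Duration and Anisotropy

Real signals have tails, so we use notions of duration that do not require compact support.

**Definition 2.** The *duration* and the *mean duration* of a burst are

$$T=\sup_{S^2}\frac{\left(\int|N|\,du\right)^2}{\int|N|^2du},\qquad \bar T=\frac{\left\langle\left(\int|N|\,du\right)^2\right\rangle}{\left\langle\int|N|^2du\right\rangle},$$

where $0/0$ is read as $0$. Its *anisotropy* is

$$\mathcal D=\frac1E\sup_{\mathcal C}\big|F[\mathcal C]-k[\mathcal C]\big|.$$

We have $\bar T\le T$, and $\bar T$ is always finite. If in each direction the news vanishes outside an interval of length $T_0$, then $T\le T_0$ by the Cauchy–Schwarz inequality. The interval may depend on the direction, and both durations are invariant under supertranslations. Statements involving $T$ assume that it is finite. For a central burst, $\mathcal D$ is the quantity described in the introduction.

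Put $\mu=F-k+K$, so that $\mu\ge F\ge0$. Since $|\Delta|\le\int|N|\,du$ and $\int|N|^2du\le8F$, we have

$$\nabla^A\nabla^B\Delta_{AB}=4(\mu-K),\qquad|\Delta|^2\le8T\mu,\qquad\langle|\Delta|^2\rangle\le8\bar TE.\tag{3}$$

Anisotropy produces memory, and memory that builds up quickly must itself carry energy. All our bounds come from this feedback.

### 2.3 Averaging about an Axis

Choose any axis, with polar coordinates $(\theta,\phi)$ and $x=\cos\theta$. Let $\Delta_+$ and $\Delta_\times$ be the $\theta\theta$ and $\theta\phi$ components of $\Delta$ in the orthonormal frame $e_\theta,e_\phi$. Then $|\Delta|^2=2\Delta_+^2+2\Delta_\times^2$.

Let $b(x)$ and $\bar\mu(x)$ be the averages of $\Delta_+$ and $\mu$ over $\phi$. Define $y=(1-x^2)b$ on $(-1,1)$ and $y=0$ on the rest of $\mathbb R$. Let $\mathcal C_x$ be the cap $\{\cos\theta\le x\}$.

**Lemma 1.** *The function $y$ lies in $C^1(\mathbb R)$, and on $(-1,1)$*

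$$y''=4(\bar\mu-K),\qquad y'(x)=8(F-k)[\mathcal C_x].\tag{4}$$

*Moreover,*

$$4\bar\mu\ge\frac{b^2}{T}\ge\frac{y^2}{T},\qquad\int y^2dx\le8\bar TE.\tag{5}$$

*Proof.* For a smooth function $\psi(x)$ on $\mathbb R$, regarded as a function on the sphere,

$$\Delta^{AB}\nabla_A\nabla_B\psi=\Delta_+(\psi_{\theta\theta}-\cot\theta\,\psi_\theta)=(1-x^2)\Delta_+\psi''.$$

Testing the first equation of (3) with $\psi$ gives

$$\int_{\mathbb R}y\psi''dx=4\int_{-1}^1(\bar\mu-K)\psi\,dx.$$

Thus $y''$ is a bounded function on $\mathbb R$, so $y\in C^1(\mathbb R)$ and $y(\pm1)=y'(\pm1)=0$. One integration gives the second formula in (4).

By Jensen's inequality, $2b^2$ is at most the average of $|\Delta|^2$ over $\phi$. The last two relations in (3) then give (5). ∎

The burst need not be axisymmetric. Every cap is of the form $\mathcal C_x$ for some axis, so Lemma 1 controls all caps.

## 3 Bounds on Radiation

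### 3.1 Beginnings of the Luminosity Problem

The conjectured limit $c^5/G$ is often named after Dyson. Its history is told by Barrow and Gibbons [8]. The usual argument for it is that a brighter pulse, followed backward in time, would lie inside its own Schwarzschild radius.

Cardoso, Ikeda, Moore, and Yoo [9] found arbitrarily large luminosities for spherical scalar waves, and conjectured a bound when past horizons are excluded and a maximum tension principle holds. Jowsey and Visser [10] gave spherical examples of unbounded luminosity. Cao, Li, and Wu [11] obtained a numerical limit on the rate of mass loss as a sufficient condition for light to escape to infinity.

That a memory of size $\Delta$ with rise time $T$ carries energy of order $\Delta^2/T$ is a familiar estimate. It underlies Smarr's zero-frequency method [12] and work on radiation from jets [13, 14], where the source is prescribed and the waves are computed from it. Here we insert this estimate into the exact law (2), which gives the closed differential inequality (4)–(5). Our treatment of that inequality is in the spirit of Keller and Osserman [15].

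### 3.2 Fast Bursts Are Isotropic

**Theorem 1.** *Every burst satisfies*

$$\frac ET\,\mathcal D^4\le\frac19\left(\frac KE\right)^3,\tag{6}$$

$$\frac E{\bar T}\,\mathcal D^5\le\frac{45(2\sqrt3-3)}{64}\left(\frac KE\right)^3.\tag{7}$$

*For a central burst the right sides are $1/9$ and approximately $0.326$.*

*Proof.* The complement of a cap is a cap, and $\langle F-k\rangle=0$. By (4), it therefore suffices to bound a positive slope $p=y'(x_0)$, for an arbitrary axis.

For (6), let $x_1\le1$ be the first zero of $y'$ after $x_0$. On $(x_0,x_1)$ we have $y'>0$ and $-y''\le4K-y^2/T$. Hence

$$\frac{p^2}2=-\int_{x_0}^{x_1}y'y''dx\le\int_{y(x_0)}^{y(x_1)}\Big(4K-\frac{t^2}T\Big)dt.$$

The last integrand is positive only for $|t|<2\sqrt{KT}$, and its integral over that range is $\frac{32}3K^{3/2}T^{1/2}$. Thus $(p/8)^4\le K^3T/9$, which proves (6).

For (7), rescale by

$$v(s)=\frac{y(x_0+\ell s)}{4K\ell^2},\qquad \ell=\frac{p}{2\sqrt3\,K}.$$

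Then $v''\ge-1$ almost everywhere and $v'(0)=\sqrt3/2$. Let $\rho=(1+\sqrt3)/2$, so that $2\rho^2=2\rho+1$. Define a function $\varphi\ge0$, and its second derivative $w$ on each piece, by

$$
\begin{aligned}
\varphi&=\frac{t^3(1-t)}{24},& w&=\frac{t(1-2t)}4,& t&=s+1,&&-1\le s\le0,\\
\varphi&=\frac{t^3(2-t)}{24},& w&=\frac{t(1-t)}2,& t&=\rho-s,&&0<s\le\rho.
\end{aligned}\tag{8}
$$

Both vanish elsewhere. At $s=-1$ and $s=\rho$, the function $\varphi$ vanishes with its first derivative. At $s=0$, both one-sided derivatives of $\varphi$ equal $-1/24$, and $\varphi$ jumps up by $H=(3+2\sqrt3)/96$. Direct integration gives

$$\int\varphi\,ds=\frac{3(2+\sqrt3)}{320},\qquad\int w^2ds=\frac{2+\sqrt3}{160}.$$

Integrating by parts twice on each piece, we find

$$\int wv\,ds=Hv'(0)+\int\varphi v''ds\ge\frac{2+\sqrt3}{64}-\frac{3(2+\sqrt3)}{320}=\int w^2ds.$$

By the Cauchy–Schwarz inequality, $\int v^2\ge\int w^2$. Undoing the scaling and using (5),

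$$8\bar TE\ge\int y^2dx\ge\frac{3+2\sqrt3}{135}\,\frac{p^5}{(4K)^3}.$$

The supremum of $p$ over all axes and caps is $8\mathcal DE$, and (7) follows. ∎

### 3.3 Jets and Dark Regions

For narrow caps one can say more. Let $J$ be the positive root of $4J^2+2TJ=KT$, that is,

$$J=\frac T4\left(\sqrt{1+\frac{4K}T}-1\right)\le\frac12\sqrt{KT}.$$

**Theorem 2.** *If the cap $\mathcal C$ covers a fraction $\alpha$ of the sky, then*

$$F[\mathcal C]\le\mu[\mathcal C]\le\left(\sqrt{J+\tfrac12K\alpha}+\sqrt{\tfrac12K\alpha}\right)^2.\tag{9}$$

*If the burst is central, the fraction $f=F[\mathcal C]/E$ also satisfies*

$$f\ge\frac E{3T}\,\max(\alpha-2f,0)^3.\tag{10}$$

As $\alpha\to0$, the right side of (9) tends to $J$. Inequality (10) shows that every cap receives a definite share of the energy.

*Proof.* Put $a=4J$, so that $a^2/T+2a=4K$. We first claim that $y\le a(1-x^2)$ on $[-1,1]$. Otherwise the difference $y-a(1-x^2)$, which vanishes at $\pm1$, has a positive interior maximum. There $b>a$, so its second derivative is at least $b^2/T-4K+2a>0$. This is impossible at a maximum.

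Choose the axis so that $\mathcal C=\mathcal C_{s_0-1}$ with $s_0=2\alpha$, and define

$$Y(s)=y(s-1)+2Ks^2,\qquad s\ge0.$$

By (4), $Y$ is convex, $Y(0)=Y'(0)=0$, and $Y'(s_0)=8\mu[\mathcal C]$. By the claim, $Y(s)\le2as+2Ks^2$ for all $s\ge0$. For every $t>0$, convexity and $Y(s_0)\ge0$ give

$$tY'(s_0)\le Y(s_0+t)\le2a(s_0+t)+2K(s_0+t)^2.$$

Dividing by $t$ and minimizing, we obtain

$$Y'(s_0)\le\left(\sqrt{2a+2Ks_0}+\sqrt{2Ks_0}\right)^2,$$

which is (9).

For a central burst, $\mu=F$ and $K=E$. Convexity gives $Y(s)\le8fEs$ for $s\le s_0$, and so $y(s-1)\le-2Es(s-4f)$. Since $1-x^2\le2s$ at $x=s-1$, we have $|b|\ge E(s-4f)$ for $4f<s<2\alpha$. If $\alpha>2f$, then (5) gives

$$fE=\frac12\int_0^{2\alpha}\bar\mu(s-1)\,ds\ge\frac{E^2}{8T}\int_{4f}^{2\alpha}(s-4f)^2ds=\frac{E^2}{3T}(\alpha-2f)^3.$$

If $\alpha\le2f$, there is nothing to prove. ∎

### 3.4 The Size of the Memory

Solving (2) with its Green function gives a memory of order $E$. For a fast burst the memory is much smaller.

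We say that $\Delta$ has *electric parity* if $\nabla^A\nabla^B(\epsilon_A{}^C\Delta_{CB})=0$. This holds for transitions between stationary states [5, Sec. II D].

**Theorem 3.** *If $\Delta$ has electric parity, then in every direction*

$$\sqrt{\Delta_+^2+\Delta_\times^2}\le15\sqrt{KT}.\tag{11}$$

*Proof.* Take a stereographic coordinate $z$ centered at the given direction. The metric is $\Omega^2|dz|^2$ with $\Omega=2/(1+|z|^2)$. Use the orthonormal frame of this chart to define $\Delta_+$ and $\Delta_\times$, and put $g=\Omega(\Delta_++i\Delta_\times)$.

The flat Hessian of $\Omega^{-1}$ is pure trace. Consequently the trace-free part of $\nabla\nabla(\Omega\chi)$ equals $\Omega$ times the trace-free flat Hessian of $\chi$. For real test functions $\chi$ this gives

$$\int\Delta^{AB}\nabla_A\nabla_B(\Omega\chi)\,d\omega=4\,\mathrm{Re}\int g\,\partial_z^2\chi\,d^2z.$$

Passing to the dual tensor multiplies $g$ by $\pm i$. So (3) and the parity condition together say that

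$$\partial_z^2g=\Omega^3(\mu-K).$$

Fix $R>0$ and put $t=|z|^2/R^2$. Let $\chi=(1-t)^2z/(\pi\bar z)$ for $t<1$, and $\chi=0$ otherwise. Since $\partial_z(1/\pi\bar z)=\delta_0$,

$$\partial_z^2\chi=\delta_0+\frac{6t-4}{\pi R^2}\,\mathbf 1_{t<1}.$$

The functions $g$ and $\mu$ are continuous, so after mollification we may test the equation with this $\chi$. The term containing $K$ vanishes on angular integration, and we obtain

$$g(0)=\int\chi\,\Omega^3\mu\,d^2z-\frac1{\pi R^2}\int_{t<1}(6t-4)\,g\,d^2z.$$

Let $\mathcal C=\{|z|<R\}$. Since $|\chi|\le1/\pi$ and $\Omega\le2$, the first term has modulus at most $8\mu[\mathcal C]$. For the second term, (3) gives $|g|\le2\Omega\sqrt{T\mu}$, and $\int_{t<1}(6t-4)^2d^2z=4\pi R^2$. By the Cauchy–Schwarz inequality it has modulus at most $8\sqrt{T\mu[\mathcal C]}/R$. As $\Omega(0)=2$,

$$|\Delta_++i\Delta_\times|\le4\mu[\mathcal C]+\frac4R\sqrt{T\mu[\mathcal C]}.$$

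Choose $R^2=\frac13\sqrt{T/K}$. The cap has $\alpha\le R^2$, so (9) gives $\mu[\mathcal C]\le\frac32\sqrt{KT}$. The right side is then at most $(6+6\sqrt2)\sqrt{KT}<15\sqrt{KT}$. ∎

## 4 Spacetimes That Approach the Bounds

### 4.1 Prescribing the Radiation

To show that the constants are optimal, we need solutions of the Einstein equations. We use the following theorem of Hilditch, Valiente Kroon, and Zhao [16, Lemma 3 and Theorem 7], which extends work of Kánnár [17]. They state it at past null infinity and note the time-reversed form.

Prescribe smoothly the radiation field on a compact segment of $\mathcal I^+$, the free Weyl component on an outgoing null hypersurface through the last cut of that segment, and the free corner data on that cut. Then the conformal vacuum equations have a unique smooth solution in a neighborhood of the whole segment, to the past of the two hypersurfaces. The data need not be small.

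**Proposition 1.** *Let $\Delta$ be a smooth symmetric trace-free tensor on $S^2$, and let $E,T_0>0$. Suppose that*

$$F:=E+\tfrac14\nabla^A\nabla^B\Delta_{AB}>\frac{|\Delta|^2}{8T_0}\quad\text{on }S^2.\tag{12}$$

*For every $\varepsilon>0$ and $M_f\ge0$ there is a smooth vacuum spacetime, defined near the part $u\ge-1$ of $\mathcal I^+$, with these properties:*

- *Its news is supported in $0<u<T_0$.*
- *It is Schwarzschild with mass $M_f$ for $u\ge T_0$, and its mass aspect is $M_f+E$ for $u\le0$.*
- *The resulting central burst has memory $\Delta$ and energy distribution $F$. It satisfies $T\le T_0$ and $\bar T\le\langle|\Delta|^2\rangle/8E+\varepsilon$.*

*Proof.* Choose $h\in C_c^\infty(0,T_0)$ with $h\ge0$ and $\int h=1$, and with $\int h^2$ so close to $1/T_0$ that

$$Q=8F-|\Delta|^2\int h^2du>0.$$

Choose $g_1,\dots,g_5\in C_c^\infty(0,T_0)$ orthonormal in $L^2$, of mean zero, and supported in a short interval where $h=0$.

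Take an orthonormal basis of the symmetric trace-free $3\times3$ matrices. Project each element orthogonally onto the trace-free symmetric tensors tangent to the sphere, divide by $\sqrt2$, and call the result $e_j$. The projection has rank two, so $\sum_j|e_j|^2=1$. Define

$$N=h(u)\,\Delta+\sqrt Q\,\sum_{j=1}^5g_j(u)\,e_j.$$

This is smooth, with $\int N\,du=\Delta$ and $\int|N|^2du=8F$. Shrinking the support of the $g_j$ makes their $L^1$ norms arbitrarily small. Then $\int|N|\,du$ is uniformly close to $|\Delta|$, which gives the bound on $\bar T$.

Apply the existence theorem on $-1\le u\le T_0$ in a Bondi frame. Take the radiation field determined by $\partial_uN$, and take Schwarzschild data on the null hypersurface $u=T_0$ and at the corner. The news of the solution is $N$. By uniqueness the solution is Schwarzschild near $u=T_0$, and we continue it as Schwarzschild to the future. Finally, (1) gives

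$$m^-=M_f+F-\tfrac14\nabla^A\nabla^B\Delta_{AB}=M_f+E.\qquad∎$$

Below we use tensors of the form

$$\Delta=\frac{y(x)}{1-x^2}\,(e_\theta\otimes e_\theta-e_\phi\otimes e_\phi).\tag{13}$$

These have electric parity, and they are smooth whenever $y/(1-x^2)^2$ is smooth on $[-1,1]$. For them $F=E+y''/4$ and $|\Delta|^2=2y^2/(1-x^2)^2$.

### 4.2 Optimality

**Theorem 4.** *The following statements hold for smooth central bursts in vacuum.*

*(a) Neither constant in Theorem 1 can be decreased. Both are approached with $\mathcal D\to0$, so the exponents $4$ and $5$ cannot be decreased either.*

*(b) Given $E,T_0>0$, let $J$ be defined with $K=E$ and $T=T_0$. There are bursts with energy $E$ and news supported in $0<u<T_0$ for which each of two arbitrarily small antipodal caps receives an energy arbitrarily close to $J$.*

*(c) The factor $15$ in (11) cannot be replaced by a number less than $2$.*

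*Proof.* For (a), we take $y=4E\ell^2W(x/\ell)$ in (13), with $W\in C_c^\infty(\mathbb R)$ and $\ell$ small. Then

$$F=E(1+W''),\qquad\mathcal D\ge\tfrac12\ell\max W'.$$

Consider (6) first. Fix $p$ with $4/3<p^2<8/3$, and build a compactly supported Lipschitz function $v$ from two solutions of $v''=v^2-1$.

The first solution starts from $v=v'=0$ and is followed until $v=-1$, where its slope is negative. The second starts from $v=-1$ with slope $p$. Along it,

$$\tfrac12v'^2=\tfrac12p^2-\tfrac23+\tfrac13v^3-v.$$

The right side is positive on $[-1,0]$ and negative at $v=1$. So this solution rises to a turning point in $(0,1)$ and then returns to $0$ with negative slope. Set $v=0$ before the first piece and after the second. The slope jumps upward at both corners, so $1+v''\ge v^2$ as distributions.

Let $W=\lambda\,(v*j)$, where $j\ge0$ is a mollifier and $0<\lambda<1$. Jensen's inequality gives

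$$1+W''\ge W^2+1-\lambda.$$

With $T_0=4E\ell^4$, condition (12) reads $1+W''(s)>W(s)^2/(1-\ell^2s^2)^2$. This holds for all small $\ell$. Proposition 1 then yields bursts with

$$\frac ET\,\mathcal D^4\ge\frac{(\max W')^4}{64}.$$

We can make $\max W'$ arbitrarily close to $\sqrt{8/3}$, so the right side approaches $1/9$.

For (7), use the function $w$ of (8). It is continuous and satisfies $w''=-1$ on each piece. At $-1$, $0$, and $\rho$ its slope jumps from $0$ to $\frac14$, from $-\frac34$ to $\frac{\sqrt3}2$, and from $-\frac12$ to $0$. Hence $W=\lambda\,(w*j)$ satisfies $1+W''\ge1-\lambda$, and (12) holds for large $T_0$. Taking $\varepsilon=E\ell^7$ in Proposition 1 gives

$$\bar T\le2E\ell^5\left(\int W^2ds+O(\ell^2)\right).$$

Therefore

$$\liminf_{\ell\to0}\frac E{\bar T}\,\mathcal D^5\ge\frac{(\max W')^5}{64\int W^2}.$$

As $\lambda\to1$ and the mollifier concentrates, the right side tends to

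$$\frac{(\sqrt3/2)^5}{64}\cdot\frac{160}{2+\sqrt3}=\frac{45(2\sqrt3-3)}{64}.$$

In both families, Theorem 1 shows that $\mathcal D\to0$ as $\ell\to0$.

For (b), put $a=4J$ and let $\Delta_0$ be the bounded tensor (13) with $y=a(1-x^2)$. Memory of constant magnitude is a known feature of two opposite jets [14]. The computation in Lemma 1 gives

$$E+\tfrac14\nabla^A\nabla^B(\Delta_0)_{AB}=E-\frac a2+\pi a\,(\delta_N+\delta_S),$$

where $\delta_N$ and $\delta_S$ are unit masses at the poles. By the definition of $J$,

$$E-\frac a2=\frac{a^2}{4T_0}=\frac{|\Delta_0|^2}{8T_0}.$$

Average the rotations of $\Delta_0$ against a smooth probability density on $SO(3)$ supported near the identity, and multiply by $\lambda<1$. The result $\Delta$ is smooth, and

$$|\Delta|^2\le2\lambda^2a^2,\qquad F\ge(1-\lambda)E+\frac{\lambda a^2}{4T_0}.$$

So (12) holds. Each point mass is spread over a small polar cap, which therefore receives at least $\lambda J$. Inequality (9) gives the matching upper bound.

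For (c), these tensors have electric parity, and at the equator $\Delta_+$ is arbitrarily close to $a$. Since $a/\sqrt{ET_0}\to2$ as $T_0/E\to0$, the claim follows. ∎

### 4.3 A Prescribed Radiation Pattern

For an axisymmetric pattern the maximum luminosity can be found exactly. Let $P(x)>0$ be smooth on $[-1,1]$, with $\langle P\rangle=1$ and $\langle xP\rangle=0$. The second condition is necessary for a central burst, by testing (2) with $x$. Define

$$b_P(x)=\frac4{1-x^2}\int_{-1}^x(x-t)\,(P(t)-1)\,dt.$$

**Theorem 5.** *Among central bursts with $F=EP$, the supremum of $E/T$ is*

$$L_P=\inf_{-1<x<1}\frac{4P(x)}{b_P(x)^2}.$$

*The supremum is the same for vacuum bursts alone. It is finite unless $P\equiv1$.*

*Proof.* By (4), $b=Eb_P$. Then (5) gives $E/T\le4P/b_P^2$ at every $x$.

Conversely, the function $y=E(1-x^2)b_P$ vanishes together with its derivative at $\pm1$, by the two conditions on $P$. So (13) is smooth, and it satisfies (12) whenever $E/T_0<L_P$. Proposition 1 provides the vacuum burst. Finally, $b_P$ vanishes identically only if $P\equiv1$. ∎

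As an example, take the quadrupole pattern of a circular binary, $P=\frac5{16}(1+6x^2+x^4)$. Then $b_P=\frac1{24}(1-x^2)(17+x^2)$. At the equator $P$ is smallest and $b_P$ is largest. A central burst whose total energy has this pattern therefore obeys the optimal bound

$$\frac ET\le\frac{720}{289}\,\frac{c^5}G.$$

## 5 Astrophysics and Black Hole Formation

The examples of unbounded luminosity in [9, 10] are spherical. Theorem 1 shows that near isotropy is unavoidable: along any sequence of central bursts with $E/T\to\infty$, the normalized energy distribution tends to the uniform one. With recoil the same conclusion holds with $k/E$ in place of the uniform distribution, because $K\le4E$.

Suppose two narrow jets of equal energy together carry a fraction $\beta$ of the energy of a central burst. In the limit of zero opening angle, Theorem 2 gives

$$\frac ET\le\frac{1-\beta}{\beta^2}\,\frac{c^5}G,$$

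and Theorem 4 shows that this is optimal. The jets may consist of light, neutrinos, or gravitational waves. Observed black hole mergers peak near $10^{-3}c^5/G$ [9], far below these limits.

Reversing time gives a statement about collapse. Christodoulou formed trapped surfaces by sending a short gravitational pulse into flat space [18]. Li and Yu glued such solutions to a Kerr exterior, assuming that the incoming energy is the same in every direction [19]. Theorem 1 shows that approximate isotropy is necessary. If a pulse of duration $\delta$ at past null infinity takes the mass aspect from zero to a constant $M$, then

$$\mathcal D\le\left(\frac{\delta}{9M}\right)^{1/4}.$$

The scope of these results should be kept in mind. They bound the mean luminosity over an interval at whose ends the mass aspect is controlled, and they do not bound the peak within a longer signal. The examples of Section 4 are constructed near null infinity. Their initial mass aspect is that of Schwarzschild, but we do not claim that they are initially stationary or that they arise from complete Cauchy data. Whether the constants improve under either requirement remains open.
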